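\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp stability for log-subharmonic functions in the ball]{Sharp stability of the Faber-Krahn type inequality for log-subharmonic functions in the hyperbolic ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Log-subharmonic functions, Bergman spaces, Faber-Krahn inequality, stability}

\begin{abstract}
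Let $\tau$ be the invariant measure on the unit ball $\B\subset\R^n$ and let $\Phi_n$ be the radial weight with $\Delta_h\log\Phi_n=-4(n-1)^2$. Kalaj and Ramos proved that, among log-subharmonic functions $f$ and sets with $\tau(\Omega)=s$, the share of $\int|f|^2\Phi_n^\alpha\,d\tau$ carried by $\Omega$ is largest for $f=1$ and a centered ball.

We prove this inequality in sharp quantitative form, in every dimension, for every exponent $p>0$ in place of $2$, and with no smoothness assumption. The deficit controls the relative entropy between an extremal density and the given one, together with the square of the asymmetry of $\Omega$. The exponents are optimal. For $n\ge3$, so is the dependence of both constants on $s>0$ and $\alpha>1$. The argument also gives a short proof of the sharp quantitative Saint-Venant inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

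Let $\B$ be the unit ball of $\R^n$, $n\ge2$, with hyperbolic measure $\tau$ and hyperbolic Laplacian $\Delta_h$. Let $\Phi_n$ be the smooth radial solution of $\Delta_h\log\Phi_n=-4(n-1)^2$ with $\Phi_n(0)=1$. Given $\alpha>1$ and $p>0$, one asks how large the quotient
\begin{equation}\label{quotient}
R_n(f,\Omega)=\frac{\int_\Omega|f|^p\,\Phi_n^\alpha\,d\tau}{\int_\B|f|^p\,\Phi_n^\alpha\,d\tau}
\end{equation}
can be when $\log|f|$ is subharmonic for $\Delta_h$ and $\tau(\Omega)=s$. For $p=2$ and real-analytic $f$, D. Kalaj and J. P. G. Ramos \cite{KR} showed that the maximum is $R_n(1,\B_s)$, where $\B_s$ is the centered ball of measure $s$, and they found all maximizers. Their theorem extends that of Ramos and P. Tilli \cite{RT} for the disk and follows the method of F. Nicola and Tilli \cite{NT}; see also \cite{Ku,K1,KNOT}. It leaves open how close to a maximizer $(f,\Omega)$ must be when the deficit
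\[
\delta=1-R_n(f,\Omega)/R_n(1,\B_s)
\]
is small.

For holomorphic functions and $p=2$ the answer is $O(\delta^{1/2})$. This was proved by J. G\'omez, A. Guerra, Ramos and Tilli \cite{GGRT} in the Fock space, and by G\'omez, Kalaj, P. Melentijevi\'c and Ramos \cite{GKMR} in the disk. For convex functionals and for polynomials we refer to \cite{FNT,Me,GO}. These works use the Hilbert space structure, through which the distance to the extremals is read off from the maximum of the weighted function. For log-subharmonic functions, the closest result is that of V. Jaguzovi\'c and Melentijevi\'c \cite{JM}, who obtained the rate $\delta^{1/(n+2)}$ for the analogous problem on the $n$-sphere. We know of no quantitative form of the theorem of \cite{KR} for $n\ge3$.

In this note we obtain the rate $\delta^{1/2}$, for both the function and the set, for all $n\ge2$ and $p>0$. The second section fixes the class of functions and collects estimates for the weights. The third contains the main result, Theorem \ref{main}, and its proof. In the fourth we show that the exponents cannot be improved, and that for $n\ge3$ the constants are optimal up to a factor depending only on $n$. The last section treats convex functionals, Hardy classes, the Saint-Venant inequality and the other rank-one symmetric spaces.

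\section{Preliminaries}

Throughout, $c,C$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$, unless we indicate otherwise.

\subsection{Subharmonic functions}
We give $\B$ the metric $4(1-|x|^2)^{-2}|dx|^2$. Its distance is $d$, its volume is $|U|=\tau(U)$, and its Laplace--Beltrami operator is $\Delta=\frac14\Delta_h$. Harmonicity and subharmonicity refer to $\Delta$. Subharmonic functions are upper semicontinuous and not identically $-\infty$; see \cite{St} for their basic theory. Integrals over subsets of $\B$ are taken with respect to $\tau$.

The geodesic ball $B(a,r)$ has volume $V(r)$ and perimeter $A(r)=V'(r)$, which is a constant multiple of $\sinh^{n-1}r$. We define $r_s$ by $V(r_s)=s$ and put $\B_s(a)=B(a,r_s)$. Elementary estimates give
\begin{equation}\label{geom}
\begin{gathered}
V/A\asymp\tanh r\asymp\min\{1,V^{1/n}\},\\
V/A=(n-1)^{-1}+O(e^{-r}),\qquad \log(1+V)=(n-1)r+O(1).
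\end{gathered}
\end{equation}

For $\gamma>0$ set
\[
q(r)=\gamma\int_0^r\frac{V(t)}{A(t)}\,dt,\qquad q_a(x)=q(d(a,x)),\qquad Q(s)=q(r_s).
\]
Then $\Delta q_a=\gamma$, and $sQ'(s)=\gamma(V/A)^2(r_s)\asymp\gamma\min\{1,s^{2/n}\}$. Since $n\ge2$, it follows that $Q'(\sigma)\gtrsim Q'(s)$ for $\sigma\le s$, so that
\begin{equation}\label{Qinc}
Q(s)-Q(s-y)\gtrsim yQ'(s),\qquad 0\le y\le s.
\end{equation}

Let $\mathcal S_\gamma$ be the set of $w$ such that $w+q_0$ is subharmonic. For $w\in\mathcal S_\gamma$, every function $\phi_a=w+q_a$ is subharmonic, with the same Riesz measure $\nu=\Delta w+\gamma$. Let $S_a(t)$ and $M_a(t)$ be the means of $\phi_a$ over $\partial B(a,t)$ and $B(a,t)$. Both are nondecreasing in $t$, and
\begin{equation}\label{means}
w(a)\le M_a(t)\le S_a(t),\qquad S_a(t_2)-S_a(t_1)=\int_{t_1}^{t_2}\frac{\nu(B(a,t))}{A(t)}\,dt.
\end{equation}
We write $w^*(s)=\inf\{t:|\{w>t\}|\le s\}$ for the decreasing rearrangement, and
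\[
h=w^*+Q.
\]
Thus $h\equiv0$ when $w=-q_a$.

\subsection{The weights}
From now on $\gamma=\alpha(n-1)^2$ unless stated otherwise, so that $\Phi_n^\alpha=e^{-q_0}$. Put
\[
\Theta(s)=\int_0^se^{-Q(\sigma)}\,d\sigma,\qquad Z=\Theta(\infty),\qquad \theta(s)=\Theta(s)/Z=R_n(1,\B_s).
\]
The constants in our theorem are
\begin{equation}\label{Kl}
K(s)=1+\frac{\alpha}{\alpha-1}\cdot\frac{\theta(s)}{1-\theta(s)},\qquad \ell(s)=\alpha\min\{1,s^{2/n}\}.
\end{equation}
We also set $s_\alpha=\alpha^{-n/2}$, so that $\ell(s_\alpha)=1$. Since $sQ'(s)\asymp\ell(s)$, we have $Q(s)\asymp\ell(s)$ for $s\le1$. In particular $Q(s_\alpha)\asymp1$, and $\Theta(s)\asymp s$ for $s\le s_\alpha$.

\begin{lemma}\label{weights}
We have $Z\asymp\frac{\alpha}{\alpha-1}s_\alpha$. For $s\ge s_\alpha$,
\begin{equation}\label{tail}
1-\theta(s)\asymp\frac{s\,e^{-Q(s)}}{s_\alpha\,\ell(s)},\qquad
\frac{\theta(s)}{1-\theta(s)}\gtrsim\theta(s_\alpha)\,Q(s).
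\end{equation}
For all $s>0$, with $s_1=\min\{s,s_\alpha\}$,
\begin{equation}\label{Kequiv}
K(s)\asymp\frac{\Theta(s)}{\Theta(s_1)(1-\theta(s))},\qquad K(s)\gtrsim\ell(s),\qquad s\,e^{-Q(s)}\gtrsim\Theta(s_1)(1-\theta(s)).
\end{equation}
\end{lemma}

\begin{proof}
As $\ell$ is nondecreasing, there is $c_0=c_0(n)\in(0,1]$ with
\begin{equation}\label{decay}
e^{-Q(\sigma)}\le e^{-Q(s)}(\sigma/s)^{-c_0\ell(s)},\qquad\sigma\ge s.
\end{equation}
Let $\alpha_0=3/c_0$. If $\alpha\le\alpha_0$, then $s_\alpha\asymp1$, and \eqref{geom} gives $e^{-Q(\sigma)}\asymp(1+\sigma)^{-\alpha}$. The estimate for $Z$ and the first estimate in \eqref{tail} follow by integration.

If $\alpha>\alpha_0$, they both follow from
\[
\int_s^\infty e^{-Q}\asymp s\,e^{-Q(s)}/\ell(s),\qquad s\ge s_\alpha.
\]
The lower bound holds because $Q$ grows by $O(1)$ on $[s,s+s/\ell(s)]$. The upper bound follows from \eqref{decay} when $\ell(s)\ge\alpha_0$. In the remaining range $s\asymp s_\alpha$, and both sides are comparable to $s_\alpha$.

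Consequently, for $s\ge s_\alpha$,
\[
\frac{d}{ds}\log\frac1{1-\theta(s)}=\frac{e^{-Q(s)}}{Z(1-\theta(s))}\asymp\frac{s_\alpha\ell(s)}{Zs}\asymp\theta(s_\alpha)Q'(s).
\]
Integrating, and using $\theta\le\log\frac1{1-\theta}\le\frac{\theta}{1-\theta}$ and $Q(s_\alpha)\asymp1$, we get the second estimate in \eqref{tail}. Finally, \eqref{Kequiv} follows from \eqref{tail} and the relations $\theta(s_\alpha)\asymp\frac{\alpha-1}\alpha$ and $1-\theta(s_\alpha)\asymp1$.
\end{proof}

\subsection{Admissible functions}
\begin{definition}
For $p>0$ and $\alpha>1$, let $\mathcal L^p_\alpha$ be the set of functions $f$ on $\B$ such that $\log|f|$ is subharmonic and $\int_\B|f|^p\Phi_n^\alpha<\infty$. For $f\in\mathcal L^p_\alpha$ and $a\in\B$ we define the probability densities
\[
u_f=\frac{|f|^p\Phi_n^\alpha}{\int_\B|f|^p\Phi_n^\alpha},\qquad v_a=\frac{e^{-q_a}}{Z}.
\]
\end{definition}

The class $\mathcal L^2_\alpha$ contains all nonzero elements of the Bergman monoid of \cite{KR}. The $v_a$ are the densities of the extremal functions found there, since $e^{-q_a}=\Phi_n^\alpha\circ m$ for any M\"obius map $m$ of $\B$ with $m(a)=0$. We compare densities through the relative entropy $\Ent(v|u)=\int_\B v\log(v/u)$, which satisfies the classical inequalities
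\begin{equation}\label{pinsker}
\|\sqrt u-\sqrt v\|_{L^2}^2\le\Ent(v|u),\qquad\|u-v\|_{L^1}^2\le2\Ent(v|u).
\end{equation}

\subsection{Monotonicity}
For regular functions, the next lemma is the monotonicity principle of \cite{NT,Ku,K1,KNOT}. We include its proof to cover the whole class. It is the only step of the main proof that uses the isoperimetric inequality \cite{Sc}: a bounded smooth set of volume $V(r)$ has perimeter at least $A(r)$.

\begin{lemma}\label{mono}
If $w\in\mathcal S_\gamma$ and $\int_\B e^w<\infty$, then $h$ is nondecreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose first that $w$ is smooth and tends to $-\infty$ at $\partial\B$. Let $\mu(t)=|\{w>t\}|$. For almost every $t<\max w$, the coarea formula and the divergence theorem give
\[
-\mu'(t)\ge\int_{\{w=t\}}|\nabla w|^{-1},\qquad\int_{\{w=t\}}|\nabla w|\le\gamma\mu(t).
\]
By the Cauchy--Schwarz and isoperimetric inequalities, $-\mu'(t)\,Q'(\mu(t))\ge1$. Since $Q\circ\mu$ is nonincreasing, so is $t+Q(\mu(t))$. If $\sigma_1<\sigma_2$ and $t_2=w^*(\sigma_2)<t<w^*(\sigma_1)$, then
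\[
t+Q(\sigma_1)\le t+Q(\mu(t))\le t_2+Q(\mu(t_2))\le h(\sigma_2).
\]
Hence $h(\sigma_1)\le h(\sigma_2)$, which is also clear if $w^*(\sigma_1)=w^*(\sigma_2)$.

In general, let $w_j=w*k_j$, where $k_j\ge0$ is a smooth, radial, compactly supported approximate identity. Then $w_j\in\mathcal S_\gamma$ is smooth and $w_j\to w$ pointwise. Jensen's inequality gives $e^{w_j}\le e^w*k_j$, so $w_j\to-\infty$ at $\partial\B$ and $\int e^{w_j}\le\int e^w$. By the lemmas of Fatou and Scheff\'e, $e^{w_j}\to e^w$ in $L^1$. Therefore $w_j^*\to w^*$ almost everywhere along a subsequence, and the conclusion passes to the right-continuous limit $h$.
\end{proof}

\section{Main theorem}

Since $u_f>0$ almost everywhere, we may define the logarithmic deficit
\[
L(f,\Omega)=\log\frac{R_n(1,\B_s)}{R_n(f,\Omega)}=\log\frac1{1-\delta},\qquad s=\tau(\Omega)\in(0,\infty).
\]

\begin{theorem}\label{main}
For each $n\ge2$ there is a constant $C_n$ with the following property. Let $\alpha>1$, $p>0$ and $f\in\mathcal L^p_\alpha$, and let $\Omega\subset\B$ be measurable with $\tau(\Omega)=s\in(0,\infty)$. Then, with $K$ and $\ell$ as in \eqref{Kl},
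\begin{equation}\label{stab}
\inf_{a\in\B}\left\{\Ent(v_a|u_f)+\ell(s)\left(\frac{\tau(\Omega\triangle\B_s(a))}{s}\right)^2\right\}\le C_n\,K(s)\,L(f,\Omega).
\end{equation}
\end{theorem}

The theorem contains that of \cite{KR}. It gives $L\ge0$; and if $L=0$, the second term keeps a minimizing sequence of centers in a compact set, so that $u_f=v_a$ and $\Omega=\B_s(a)$ almost everywhere for some $a$. It also gives
\begin{equation}\label{stabdelta}
\inf_{a\in\B}\left\{\|\sqrt{u_f}-\sqrt{v_a}\|_{L^2}^2+\ell(s)\left(\frac{\tau(\Omega\triangle\B_s(a))}{s}\right)^2\right\}\lesssim K(s)\,\delta.
\end{equation}
Indeed, for $\delta\le\frac12$ we use \eqref{pinsker} and $L\le2\delta$, and otherwise the left side is at most $2+4\ell(s)\lesssim K(s)$. For $p=2$ the first term is the squared distance, in the Bergman norm, from the normalized $|f|$ to an extremal function. For $n=2$, $K(s)$ is the constant found in \cite{GKMR} for holomorphic functions.

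The proofs in \cite{GGRT,GKMR} show that $1-T$ is bounded by a multiple of $\delta$, where $T=Z\max u_f$. This is false in our class. If $n\ge3$ and $|f|^p=e^{-\eps G_0}$, with $G_0$ the Green function with pole at $0$, then the deficit on $\B_s$ is of order at most $\eps$, while $1-T$ is of order $\eps^{2/n}$. We therefore replace the maximum by the largest mean $M_a$ over balls of a fixed small radius. The main ingredient is the following proposition. Its second and third steps borrow from \cite{GGRT} the idea of expanding around a maximum point, where the linear term vanishes.

\begin{proposition}\label{key}
Let $\gamma>0$, $w\in\mathcal S_\gamma$, $0<s\le1$ and $0<\rho\le1$. If $h\le b$ on $(0,s]$ for some $b\in\R$, then
\[
b-\sup_{a\in\B}M_a(\rho r_s)\le\frac{C(n,\rho)}{s}\int_0^s(b-h(\sigma))\,d\sigma.
\]
\end{proposition}

\begin{proof}
Since $M_a$ is nondecreasing, we may assume that $\rho\le\frac16$ is below any given dimensional threshold. Divide all distances by $r_s$ and replace $w$ by $(w-b)/(\gamma r_s^2)$. This reduces the statement to the case of radius $1$, $\gamma=1$ and $b=0$, in a space whose curvature is bounded in terms of $n$. Thus $A(t)\asymp t^{n-1}$ and $q'(t)\asymp t$ for $t\le2$, and the interior estimates for harmonic functions hold with dimensional constants. The constants $c,C$ below do not depend on $\rho$.

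The hypothesis $h\le0$ implies
\begin{equation}\label{hyp}
\int_Uw\le-\int_0^{|U|}Q\qquad\text{whenever }|U|\le V(1).
\end{equation}
In particular $M_a(t)\le0$ for $t\le1$, so $X=-\sup_aM_a(\rho)\ge0$. We must show that
\[
X\le C(n,\rho)\int_0^{V(1)}|h|,
\]
and we may assume $X>0$.

Let $\eta=\eta(n,\rho)>0$ be small. By \eqref{means}, $w\le-X$ everywhere, so $h\le Q-X$. If $X\ge\eta$, then $h\le-X/2$ on the interval where $Q\le\eta/2$, and we are done. Suppose then that $X<\eta$, and put $\eps=X^{1/2}$. Choose $o$ with $M_o(\rho)\ge-2X$, and write $\phi=\phi_o$ and $B_t=B(o,t)$. Then
\begin{equation}\label{small}
-2X\le M_o(t)\le0,\qquad\rho\le t\le1.
\end{equation}

\emph{Step 1: a priori bounds.} Let $\frac16\le t\le1$, and let $U$ be disjoint from $B_t$, with $V(t)+|U|\le V(1)$. Applying \eqref{hyp} to $B_t\cup U$ gives $\int_{B_t\cup U}w\le-\int_{B_t}q_o-q(t)|U|$. By \eqref{small},
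\begin{equation}\label{star}
\int_U\big(w+q(t)\big)\le-\int_{B_t}\phi\le CX.
\end{equation}

First take $t=\frac16$ and $U=B(x,\frac1{12})$, where $x\notin B_{1/4}$. Then
\[
w(x)\le M_x(\tfrac1{12})\le q(\tfrac1{12})-q(\tfrac16)+CX.
\]
So there is $c_1=c_1(n)>0$ such that, for small $\eta$,
\begin{equation}\label{far}
w\le-c_1\quad\text{outside }B_{1/4}.
\end{equation}

Next take $t=\frac12$, and let $U$ be the part of the shell $B_{1/2+\eps}\setminus B_{1/2}$ where $\phi>0$. The shell has measure comparable to $\eps$, and on it $q_o-q(\frac12)\le C\eps$. By \eqref{star}, the integral of $\phi_+$ over the shell is at most $C\eps^2$, so its mean there is at most $C\eps$. As $\phi_+$ is subharmonic, its mean over $B_{1/2}$ is no larger. With \eqref{small} this yields
\begin{equation}\label{L1}
\|\phi\|_{L^1(B_{1/2})}\le C\eps.
\end{equation}

Finally, \eqref{means} gives $S_o(t)\ge M_o(\frac12)+c(t-\frac12)\nu(B_{1/2})$ for $\frac12\le t\le1$. Hence $M_o(1)\ge M_o(\frac12)+c\,\nu(B_{1/2})$, and by \eqref{small}
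\begin{equation}\label{mass}
\nu(B_{1/2})\le CX.
\end{equation}

\emph{Step 2: change of center.} Write $\phi=H-G$ on $B_{1/2}$, where $H$ is harmonic and $G\ge0$ is the Green potential of $\nu$ in $B_{1/2}$. The Green function is at most $\int_{d(x,y)}^1dt/A(t)\le Cd(x,y)^{1-n}$. So \eqref{mass} and Minkowski's inequality give
\begin{equation}\label{G}
\|G\|_{L^{1+1/n}(B_{1/2})}\le CX.
\end{equation}
By \eqref{L1}, $\|H\|_{L^1(B_{1/2})}\le C\eps$, and therefore $\|H\|_{C^1(\overline{B_{1/3}})}\le C\eps$.

Let $a$ be a maximum point of $H-q_o$ on $\overline{B_{1/3}}$, and let $b_0$ be the maximum value. From $q(d(o,a))\le H(a)-H(o)\le C\eps\,d(o,a)$ we get $d(o,a)\le C\eps$ and $|b_0|\le C\eps$. For small $\eta$ the point $a$ is interior, and $B:=B(a,\rho)\subset B_{1/4}$.

The function $k=H+q_a-q_o-b_0$ is harmonic in $B_{1/2}$, has $L^1$ norm at most $C\eps$ there, and satisfies $k(a)=0$ and $\nabla k(a)=0$. The interior estimate for its second derivatives gives
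\begin{equation}\label{struct}
w=b_0-q_a+k-G,\qquad|k(x)|\le C\eps\,d(a,x)^2\qquad\text{on }B_{1/4}.
\end{equation}

\emph{Step 3: the ball $B$ is almost a superlevel set.} Put $t=b_0-q(\rho)$. Then
\begin{equation}\label{bath}
\int_0^{V(\rho)}w^*\le tV(\rho)+\int(w-t)_+=\int_Bw+\int_B(t-w)_++\int_{B^c}(w-t)_+.
\end{equation}
If $\rho$ and $\eta$ are small, then $t\ge-c_1$. By \eqref{far}, only points of $B_{1/4}$ contribute to the last integral.

For $x\in B_{1/4}$ write $r=d(a,x)$. We have $|q(r)-q(\rho)|\ge2c|r^2-\rho^2|$, and $|k|\le C\eps\rho^2+c|r^2-\rho^2|$ for small $\eta$. By \eqref{struct},
\begin{align*}
w-t&\le C\eps\rho^2-c|r^2-\rho^2|&&\text{on }B_{1/4}\setminus B,\\
t-w&\le C\eps\rho^2-c|r^2-\rho^2|+(G-\eps\rho^2)_+&&\text{on }B.
\end{align*}
The function $C\eps\rho^2-c|r^2-\rho^2|$ is positive only on a shell of measure $O(\eps\rho^n)$, so its positive part has integral $O(X\rho^{n+2})$. By \eqref{G},
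\[
\int_B(G-\eps\rho^2)_+\le(\eps\rho^2)^{-1/n}\int_BG^{1+1/n}\le C\rho^{-2/n}X^{1+\frac1{2n}}.
\]
Add $\int_0^{V(\rho)}Q=\int_Bq_a$ to both sides of \eqref{bath} and divide by $V(\rho)$. Since $M_a(\rho)\le-X$, we obtain
\[
\frac1{V(\rho)}\int_0^{V(\rho)}h\le-X+C\rho^2X+C\rho^{-n-2/n}X^{1+\frac1{2n}}.
\]
Choosing first $\rho$ and then $\eta$ small, we make the right side at most $-X/2$. Thus $\int_0^{V(1)}|h|\ge V(\rho)X/2$.
\end{proof}

The second ingredient turns a bound on $M_a$ into a bound on the asymmetry.

\begin{lemma}\label{set}
Let $\gamma>0$, $w\in\mathcal S_\gamma$ and $s>0$, and suppose that $h\le b$ on $(0,s]$. If $|E|=s$ and $w\le b-Q(s)$ outside $E$, then for every $a\in\B$
\[
sQ'(s)\left(\frac{|E\triangle\B_s(a)|}{s}\right)^2\lesssim b-M_a(r_s).
\]
\end{lemma}

\begin{proof}
Let $y=|\B_s(a)\setminus E|=\frac12|E\triangle\B_s(a)|$. Splitting the ball along $E$ gives
\[
\int_{\B_s(a)}w\le\int_0^{s-y}(b-Q)+y\,(b-Q(s)).
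\]
Hence $s\,(b-M_a(r_s))\ge\int_{s-y}^s(Q(s)-Q(\sigma))\,d\sigma\gtrsim Q'(s)\,y^2$, by \eqref{Qinc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w=\log(Zu_f)$, so that $w\in\mathcal S_\gamma$ and $\int e^w=Z$. By Lemma \ref{mono}, $g=e^h$ is nondecreasing, and $\int_0^\infty(g-1)e^{-Q}=0$. Therefore
\[
D(\sigma):=\Theta(\sigma)-\int_0^\sigma e^{w^*}=\int_0^\sigma(1-g)e^{-Q}=\int_\sigma^\infty(g-1)e^{-Q}\ge0.
\]
The quotient $D(\sigma)/(Z(1-\theta(\sigma)))$ is an average of $g-1$ over $(\sigma,\infty)$. Hence
\begin{equation}\label{Dmono}
\frac{D(\sigma)}{1-\theta(\sigma)}\ \text{ is nondecreasing and at least }\ Z\,(g(\sigma)-1).
\end{equation}
Put
\[
s_1=\min\{s,s_\alpha\},\qquad D_\Omega=\Theta(s)-\int_\Omega e^w,\qquad\lambda=\frac{\Theta(s)\,L(f,\Omega)}{\Theta(s_1)(1-\theta(s))}.
\]
By \eqref{Kequiv}, it suffices to bound the left side of \eqref{stab} by $C\lambda$. Since $0\le D(s)\le D_\Omega$ and $\delta\le L$,
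\begin{equation}\label{Dlam}
D(s)\le D_\Omega\le\lambda\,\Theta(s_1)(1-\theta(s)).
\end{equation}
Together with \eqref{Dmono}, this gives
\begin{equation}\label{hupper}
h\le g-1\le\lambda\quad\text{on }(0,s].
\end{equation}

\emph{Step 1: a lower bound for $h$.} We claim that
\begin{equation}\label{hlower}
\frac1{s_1}\int_0^{s_1}h_-\lesssim\lambda.
\end{equation}
Let $y_0=-h(0^+)\ge0$. Since $h$ is nondecreasing and $w^*$ is nonincreasing, $-y_0\le h\le Q-y_0$.

If $y_0\le2Q(s_\alpha)$, then $y_0\lesssim1$ and so $h_-\lesssim(1-g)_+$. By \eqref{Dmono}--\eqref{hupper},
\[
\int_0^{s_1}(1-g)_+e^{-Q}=D(s_1)+\int_0^{s_1}(g-1)_+e^{-Q}\le2\lambda\,\Theta(s_1).
\]
This proves \eqref{hlower}, because $e^{-Q}\asymp1$ on $(0,s_1)$.

If $y_0>2Q(s_\alpha)$, we show that $y_0\lesssim\lambda$. Define $\sigma>s_\alpha$ by $Q(\sigma)=y_0/2$, so that $g\le e^{-y_0/2}\le1-c$ on $(0,\sigma]$. If $s\le\sigma$, then $\lambda\ge L\ge y_0/2$. If $s>\sigma$, then \eqref{Dlam}, \eqref{Dmono} and \eqref{tail} give
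\[
\lambda\,\Theta(s_\alpha)\ge\frac{D(\sigma)}{1-\theta(\sigma)}\gtrsim\frac{\Theta(\sigma)}{1-\theta(\sigma)}\gtrsim\Theta(s_\alpha)\,y_0.
\]
This proves the claim.

\emph{Step 2: the function.} Since $V(\rho t)\le\rho^nV(t)$ and $Z\gtrsim s_\alpha$, we can fix $\rho=\rho(n)\le\frac12$ so that $r=\rho r_{s_1}$ satisfies $V(2r)\le Z$. Apply Proposition \ref{key} with volume $s_1$ and $b=\lambda$. By \eqref{hupper} and \eqref{hlower}, for each $\eps>0$ there is $a\in\B$ with
\begin{equation}\label{center}
-M_a(r)\le C\lambda+\eps.
\end{equation}

Let $t\le2r$. Since $v_a\le1/Z\le1/V(t)$, the radial function $v_a-\mathbf 1_{B(a,t)}/V(t)$ is nonpositive in $B(a,t)$ and nonnegative outside. Its integral is zero, and $S_a$ is nondecreasing, so its integral against $\phi_a$ is nonnegative. In other words,
\begin{equation}\label{entM}
0\le\Ent(v_a|u_f)=-\int_\B\phi_av_a\le-M_a(t),\qquad t\le2r.
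\end{equation}
In particular $\Ent(v_a|u_f)\le C\lambda+\eps$.

\emph{Step 3: the set.} Choose $E$ of measure $s$ with $\{w>w^*(s)\}\subset E\subset\{w\ge w^*(s)\}$. By \eqref{hupper}, Lemma \ref{set} applies with $b=\lambda$. Since $M_a(r_s)\ge M_a(r)$, we get
\[
\ell(s)\big(|E\triangle\B_s(a)|/s\big)^2\lesssim\lambda+\eps.
\]

It remains to compare $\Omega$ with $E$. Let $y=|\Omega\setminus E|$. Because $D\ge0$,
\[
2\int_\Omega e^w\le\int_\Omega e^w+\int_Ee^w=\int_{\Omega\cup E}e^w+\int_{\Omega\cap E}e^w\le\Theta(s+y)+\Theta(s-y).
\]
Using \eqref{Qinc}, we deduce
\[
2D_\Omega\ge\int_0^y\big(e^{-Q(s-z)}-e^{-Q(s)}\big)\,dz\gtrsim s\,e^{-Q(s)}\,\ell(s)\,(y/s)^2.
\]
By \eqref{Dlam} and the last estimate in \eqref{Kequiv}, $\ell(s)(y/s)^2\lesssim\lambda$. The triangle inequality and $\eps\to0$ finish the proof.
\end{proof}

\begin{remark}
Let $n=2$, let $f$ be holomorphic and let $T=Z\max u_f$. By \eqref{means}, \eqref{center} and \eqref{entM},
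\[
\nu(B(a,r))\lesssim M_a(2r)-M_a(r)\lesssim\lambda+\eps.
\]
Each zero of $f$ has $\nu$-mass at least $2\pi p$. So if $\lambda\le cp$, then $\phi_a$ is harmonic in $B(a,r)$ and $w(a)=M_a(r)$. It follows that $1-T\lesssim(1+1/p)K(s)\delta$ for every $p>0$. For $p=2$ and $f$ of norm one, the squared distance from $f$ to the normalized reproducing kernels is $2(1-\sqrt T)$, and we recover the function estimate of \cite{GKMR}.
\end{remark}

\section{Sharpness of the main theorem}

Set
\[
\mathcal E(f)=\inf_a\|u_f-v_a\|_{L^1},\qquad\mathcal A(\Omega)=\inf_a\frac{|\Omega\triangle\B_s(a)|}{s}.
\]
By Theorem \ref{main} and \eqref{pinsker}, $\mathcal E^2\lesssim KL$ and $\ell\mathcal A^2\lesssim KL$. We now show that even these weaker estimates are sharp. Parts (i) and (ii) below concern the exponents, and parts (i) and (iii) concern the constants.

\begin{theorem}\label{sharp}
Fix $n\ge2$, $p>0$, $\alpha>1$ and $s>0$. For each of the following conditions there are pairs $(f,\Omega)$, with $f\in\mathcal L^p_\alpha$ and $\tau(\Omega)=s$, that satisfy it.
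\begin{enumerate}[\rm(i)]
\item $\mathcal A>0$ is arbitrarily small and $KL\lesssim\ell\mathcal A^2$.
\item $\mathcal E>0$ is arbitrarily small and $KL\lesssim\max\{1,\ell\}\,\mathcal E^2$.
\item $\mathcal E>0$, and $KL\lesssim\mathcal E^2$ if $n\ge3$, while $KL\lesssim\log^2(2\alpha)\,\mathcal E^2$ if $n=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
All our examples are invariant under $x\mapsto-x$. Let $W_a$ stand for $v_a$ or for $\mathbf 1_{\B_s(a)}$. The intersection of two equal balls shrinks as their centers move apart, so for every even function $U$
\[
\|W_0-W_a\|_{L^1}\le\|W_{-a}-W_a\|_{L^1}\le2\|U-W_a\|_{L^1}.
\]
Hence, up to a factor $3$, we may compute $\mathcal E$ and $\mathcal A$ with $a=0$. We use the coordinates $r=d(0,x)$, $\sigma=V(r)$ and $\omega=x/|x|$, in which $d\tau=d\sigma\,d\omega$, with $d\omega$ the uniform probability measure.

\emph{A harmonic perturbation.} Fix a real spherical harmonic $Y$ of degree two with $\int Y^2d\omega=1$. Its Poisson extension is $\beta(r)Y(\omega)$, where $\beta$ increases from $0$ to $1$, is comparable to $r^2$ near $0$, and solves $(A\beta')'=2nA\beta/\sinh^2r$; see \cite{St}. Integrating the equation, we find $\beta\asymp\tanh^2r$ and $0\le\beta'\lesssim e^{-r}\tanh r$. Take
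\[
|f|^p=e^{\eps\beta Y},\qquad\Omega=\Big\{\sigma<s+\eps\,\frac{\beta(r_s)}{Q'(s)}\,Y(\omega)\Big\}.
\]
Let $\eps$ be small in terms of all the parameters. Then $\tau(\Omega)=s$. Since $\beta(r_s)\asymp\ell(s)/\alpha$, we have $\mathcal A\asymp\eps/\alpha$. Also $\mathcal E\gtrsim\eps\int\beta v_0\gtrsim\eps/\alpha$, because $1-\theta(s_\alpha)\asymp1$.

Put $F=\frac{d}{d\sigma}(\beta^2/Q')$. Taylor expansion and integration by parts give
\begin{align*}
\int_\Omega|f|^p\Phi_n^\alpha&=\Theta(s)+\frac{\eps^2}2\left(\int_0^s\beta^2e^{-Q}+\frac{\beta(r_s)^2e^{-Q(s)}}{Q'(s)}\right)+o(\eps^2)\\
&=\Theta(s)+\frac{\eps^2}2\int_0^sFe^{-Q}+o(\eps^2),
\end{align*}
and likewise $\int_\B|f|^p\Phi_n^\alpha=Z+\frac{\eps^2}2\int_0^\infty Fe^{-Q}+o(\eps^2)$. Thus
\[
L=\tfrac12\eps^2(1-\theta(s))(F_2-F_1)+o(\eps^2),
\]
where $F_1$ and $F_2$ are the averages of $F$ over $(0,s)$ and $(s,\infty)$ with weight $e^{-Q}$. From
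\[
\gamma F=2\beta\beta'\frac AV+2\beta^2\frac{A'}V-\beta^2\frac{A^2}{V^2}
\]
and \eqref{geom} we obtain
\[
|F|\lesssim\ell(\sigma)/\alpha^2,\qquad|\alpha F-1|\lesssim(1+\sigma)^{-1/(n-1)}.
\]

Let $\alpha_0$ be as in the proof of Lemma \ref{weights}. If $\alpha>\alpha_0$, then $K\asymp1/(1-\theta(s))$. When $\ell(s)\ge\alpha_0$, the weighted average of $\ell$ over $(s,\infty)$ is $O(\ell(s))$, by \eqref{decay}, \eqref{tail} and the inequality $\ell(\sigma)\le\ell(s)\sigma/s$. This average increases with $s$, so it is always $O(\max\{1,\ell(s)\})$. Hence $|F_j|\lesssim\max\{1,\ell(s)\}/\alpha^2$ for $j=1,2$.

If $\alpha\le\alpha_0$, then $e^{-Q}\lesssim(1+\sigma)^{-1}$ and $\Theta(s)\lesssim\log(1+s)$. The second bound for $F$ then gives $|\alpha F_j-1|\lesssim\Theta(s_1)/\Theta(s)$ for $j=1,2$.

In both cases, by \eqref{Kequiv},
\[
KL\lesssim\max\{1,\ell(s)\}\,\eps^2/\alpha^2.
\]
This proves (ii). It also proves (i) when $s\ge s_\alpha$, and (iii) when $\ell(s)\le2$.

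\emph{A displaced shell.} For (i) with $s<s_\alpha$, take $f=1$ and
\[
\Omega=\{\sigma<s-\eps s\}\cup\{s<\sigma<s+\eps s\}.
\]
Then $\mathcal A\asymp\eps$ and $K\asymp1$. Moreover $2\Theta(s)-\Theta(s-\eps s)-\Theta(s+\eps s)\lesssim s\ell(s)\eps^2$, so $L\lesssim\ell(s)\eps^2$.

\emph{A pole.} For (iii) with $\ell(s)>2$, note that $\alpha>2$ and $s>s_\alpha$, so $Z\asymp s_\alpha$ and $K\asymp1/(1-\theta(s))$. Take $\Omega=\B_s$ and $|f|^p=e^{-G}$, where $G$ is the multiple of the Green function $\int_r^\infty dt/A(t)$ that equals $1$ at $\sigma=s_\alpha$.

The shells $\{s_\alpha/8<\sigma<s_\alpha/4\}$ and $\{s_\alpha/2<\sigma<s_\alpha\}$ both have $v_0$-mass comparable to $1$, and $G\asymp1$ on them. As $e^{-G}\le1$, we get $u_f\lesssim v_0$ and $R_n(f,\Omega)\gtrsim1$. Hence
\[
L\le-\log R_n(f,\Omega)\lesssim1-R_n(f,\Omega)\lesssim1-\theta(s),
\]
that is, $KL\lesssim1$. The values of $G$ on the two shells differ by at least $c$ if $n\ge3$, and by at least $c/\log(2\alpha)$ if $n=2$. Since $u_f/v_0$ is a constant multiple of $e^{-G}$, the same lower bounds hold for $\mathcal E$.
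\end{proof}

\section{Related inequalities and the main theorem}

\subsection{Convex functionals}
The contraction inequalities of \cite{K1} are stable as well.

\begin{corollary}
Let $\Psi\in C^1[0,1]$ be convex and not linear, with $\Psi(0)=0$. Then, for $f\in\mathcal L^p_\alpha$,
\[
\int_\B\Psi(\Phi_n^\alpha)-\int_\B\Psi(Zu_f)\ge c(n,\alpha,\Psi)\min\Big\{1,\inf_a\Ent(v_a|u_f)\Big\}.
\]
\end{corollary}

\begin{proof}
We have $Zu_f\le1$, because $h(0^+)\le0$. Since $\Psi(x)=\Psi'(0)x+\int_0^1(x-t)_+\,d\Psi'(t)$, it suffices to treat $(x-t)_+$, with a constant that is locally uniform in $t\in(0,1)$. Now
\[
\int_\B(Zu_f-t)_+=\max_{\sigma\ge0}\big(\Theta(\sigma)-t\sigma-D(\sigma)\big).
\]
The strictly concave function $\Theta(\sigma)-t\sigma$ attains its maximum $\int(\Phi_n^\alpha-t)_+$ at some $\sigma_t>0$. Outside $[\sigma_t/2,2\sigma_t]$ it is smaller by a fixed amount. On that interval, Theorem \ref{main} applied to the superlevel sets of $u_f$ gives the required lower bound for $D(\sigma)$.
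\end{proof}

\subsection{The endpoint $\alpha=1$}
Suppose that $\log|f|$ is subharmonic and that the means of $|f|^p$ over centered spheres have a finite supremum $\|f\|_{H^p}^p$. These means are nondecreasing, so $Z^{-1}\int|f|^p\Phi_n^\alpha\to\|f\|_{H^p}^p$ as $\alpha\to1$. By \eqref{Kequiv}, $\limsup_{\alpha\to1}K(s)\lesssim\log(e+s)$. Since $C_n$ does not depend on $\alpha$, Theorem \ref{main} yields
\[
\int_\Omega|f|^p\Phi_n\le\|f\|_{H^p}^p\left(\int_{\B_s}\Phi_n\right)\exp\left(-\frac{c\min\{1,s^{2/n}\}}{\log(e+s)}\,\mathcal A(\Omega)^2\right).
\]
For holomorphic functions in the disk and $p=2$, compare \cite{GKMR}.

\subsection{The Saint-Venant inequality}
Let $E$ be a bounded smooth open set with $|E|=s\le1$. Let $w$ solve $-\Delta w=1$ in $E$ and vanish outside $E$, and put $\mathcal T(E)=\int_Ew$. Take $\gamma=1$, so that $w\in\mathcal S_1$. The computation in Lemma \ref{mono}, applied to the levels $t>0$, gives Talenti's inequality $h\le Q(s)$ on $(0,s]$. Moreover,
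\[
\int_0^s(Q(s)-h)=\mathcal T(\B_s)-\mathcal T(E),\qquad\mathcal T(\B_s)\asymp s^2Q'(s).
\]
Proposition \ref{key} and Lemma \ref{set}, with $\rho=1$ and $b=Q(s)$, now give
\[
\mathcal A(E)^2\lesssim1-\mathcal T(E)/\mathcal T(\B_s).
\]
The same proof works in $\R^n$. There the inequality is the theorem of L. Brasco, G. De Philippis and B. Velichkov \cite{BDV}, recently made effective by Guerra, J. M. Machado and Ramos \cite{GMR}; see also \cite{AKN,ALM}. The argument above needs neither a selection principle nor a quantitative isoperimetric inequality.

\subsection{Other rank-one spaces}
Let $M$ be a rank-one symmetric space of noncompact type and dimension $n$, scaled so that $A(r)$ is a multiple of $\sinh^{n-1}r\cosh^mr$, with $m\in\{0,1,3,7\}$. Then \eqref{geom} holds with $n-1+m$ in place of $n-1$. Define $q_a$ with $\gamma=\alpha(n-1+m)^2$, and use $e^{-q_0}$ as the weight.

Besides \eqref{geom} and isoperimetry, the proof of Theorem \ref{main} used only two-point homogeneity, which gives \eqref{means} and the radial formulas, and local elliptic estimates. Hence \emph{Theorem \ref{main} holds on $M$ whenever geodesic balls are isoperimetric in $M$}. The recent preprint \cite[Theorem 1.1]{K2} establishes this hypothesis for every such $M$. On the unit ball of $\mathbb C^N$, the resulting estimate applies to holomorphic functions with the weight $(1-|z|^2)^{N\alpha}$, for all $p>0$ and $\alpha>1$.

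\medskip

Two questions are not settled here. For $n=2$, Theorem \ref{sharp} determines the best constant in front of the entropy term only up to a factor $\log^2(2\alpha)$. And although no compactness argument enters the constant $C_n$, we do not know its optimal growth in $n$.

\end{document}
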